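\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\pd}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{Elementary Proofs of $C^0$-(in)extendibility Results
for Open FLRW Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway and Ling showed that a $C^0$-extension of an open FLRW spacetime has no
future boundary, and that its past boundary is an achronal hypersurface. They also
showed that Milne-like spacetimes have such extensions, while many other models have
no strongly spherically symmetric ones. We give short, self-contained proofs of these
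results. The future boundary is excluded by a single family of coordinate line
segments, without future one-connectedness, limit curves or maximizers. The results
in spherical symmetry follow from an identity and a differential inequality for the
area radius.
\end{abstract}

\section{Introduction}

Strong cosmic censorship asserts that generic solutions of the Einstein equations
cannot be continued beyond the region determined by their initial data. The content
of this assertion depends on the regularity required of a continuation. If the metric
need only be continuous, curvature gives no obstruction, and even the inextendibility
of Minkowski space requires an argument. The first such arguments are due to Sbierski
\cite{Sb}.

Galloway and Ling \cite{GL} took up the question for open FLRW spacetimes. Their main
result has three parts; the terms are defined below.
\begin{enumerate}
\item[(A)] In any $C^0$-extension, the future boundary is empty and the past boundary
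is an achronal topological hypersurface \cite[Theorem 3.2]{GL}.
\item[(B)] Milne-like spacetimes are $C^0$-extendible \cite[Theorem 3.4]{GL}.
\item[(C)] There is no strongly spherically symmetric $C^0$-extension if the scale
factor has $a'(0)\neq 0$ in the Euclidean case, or $a'(0)\neq 1$ in the hyperbolic
case \cite[Theorems 4.1, 4.3, Corollaries 4.2, 4.4]{GL}.
\end{enumerate}
For later work on the big bang boundary, see \cite{SbFLRW, Ling} and the survey in
\cite{GB}.

Part (A) concerns arbitrary extensions, and is the part which has needed general
theory. We know of two routes to the emptiness of the future boundary. In \cite{GL}
one shows that any two timelike curves with common endpoints are timelike homotopic,
and that the Lorentzian distance diverges along future inextendible timelike curves.
One then applies a theorem from \cite{Sb}, which compares the diamonds of the
spacetime with those of a chart of the extension. The second route is through timelike
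geodesic completeness and the much more general theorems of Galloway, Ling and
Sbierski \cite{GLS} or Minguzzi and Suhr \cite{MS}. These use the existence of
maximizers for continuous metrics, hence limit curves and upper semicontinuity of
length. They need a further argument to show that a suitable maximizer has positive
length inside the original spacetime.

Here we join the initial point of a timelike curve to each of its later points by a
coordinate line segment. If the curve lies near a point of an extension, connectedness
keeps all of these chords in one small chart, and their lengths are bounded. But the
lengths can be computed, and they diverge. The open-and-closed argument is adapted from
\cite{Sb}, where it is applied to homotopies with fixed endpoints, and the chords occur
as auxiliary curves in \cite[Propositions 2.7, 2.9]{GL}. The simplification comes from
letting the endpoint move. The long curves then form the deformation themselves, and
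nothing has to be proved about any other timelike curves.

Section \ref{bdry} contains the two local facts we need about extensions. In
Section~\ref{flrw} we prove (A) and (B). For (B) the construction of \cite{GL} is
already direct, and we only rewrite it without polar coordinates. In
Section~\ref{sph} we prove (C) from the norm of the gradient of the area radius,
without solving for a change of coordinates, and then recover the more detailed
statements of \cite{GL}. The last section applies the chord argument to anti-de Sitter
space. None of the proofs relies on a result from the papers cited.

\section{Local Properties of $C^0$-Extensions}\label{bdry}

\subsection{Families of Timelike Curves}

A spacetime is a connected, time-oriented Lorentzian manifold; the manifold is smooth
and Hausdorff, and the metric is at least continuous. A future timelike curve is a
piecewise smooth curve whose one-sided tangents are all future directed and timelike.
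Its Lorentzian length is denoted by $L$.

\begin{Def}
A \term{$C^0$-extension} of $(M,g)$ is a spacetime $(M_\ext,g_\ext)$ which contains
$M$ as a proper open submanifold and induces its metric and time orientation. The
\term{future boundary} $\pd^+M$ consists of those $p\in\pd M$ which are the future
endpoint of a timelike curve in $M_\ext$ lying otherwise in $M$. The \term{past
boundary} $\pd^-M$ is defined time-dually.
\end{Def}

Let $p\in M_\ext$. Choose coordinates $x=(x^0,\bar x)$ centered at $p$ whose frame at
$p$ is orthonormal, with $\pd_0$ pointing in any prescribed future timelike direction.
Write $|\cdot|$ for the Euclidean norm. By continuity of $g_\ext$ and compactness of
the unit sphere, there is a coordinate ball $U=\{|x|<4\delta\}$ on which every tangent
vector $v=(v^0,\bar v)$ satisfies
\begin{align}
v^0>2|\bar v| \quad&\Longrightarrow\quad v \text{ is future timelike},
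\label{narrow}\\
v \text{ is future timelike}\quad&\Longrightarrow\quad
|v|\le 2v^0 \ \text{ and }\ \sqrt{-g_\ext(v,v)}\le 2v^0. \label{wide}
\end{align}
Put $V=\{|x|<\delta\}$.

\begin{lem}\label{family}
Let $\s_s:[0,1]\to M_\ext$, $0\le s<1$, be curves with both endpoints in $V$, such
that $\s_s(\lambda)$ is continuous in $(s,\lambda)$. If $\s_0$ is constant and $\s_s$
is future timelike for $s>0$, then $L(\s_s)\le 4\delta$ for all $s$.
\end{lem}

\begin{proof}
Suppose $\s_s$ lies in $U$. Then $x^0$ increases by less than $2\delta$ along it, so
by \eqref{wide} its Lorentzian and Euclidean lengths are at most $4\delta$. Each of
its points is thus within $2\delta$ of an endpoint, and $\s_s$ lies in the compact set
$K=\{|x|\le3\delta\}$. Hence
\[
\{s\mid \s_s\subset U\}=\{s\mid \s_s\subset K\}.
\]
The left side is open, the right side is closed, and both contain $0$. So every $\s_s$
lies in $U$, and the length bound applies to it.
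\end{proof}

\subsection{The Past Boundary}

The next proposition contains \cite[Theorem 2.6]{GL}. The proof adapts the classical
argument for the boundary of a future set (cf.\ \cite[Section 6.3]{HE}). Since it uses
straight segments, it needs neither the openness of $I^\pm$ for continuous metrics nor
the theory of edges.

\begin{prop}\label{past}
Suppose $\pd^+M=\emptyset$. Then every future timelike curve starting on $\pd M$ lies
in $M$ after its initial point, and $\pd^-M=\pd M$ is a nonempty, achronal, locally
Lipschitz hypersurface.
\end{prop}

\begin{proof}
Since $M_\ext$ is connected, $\pd M\neq\emptyset$. A future timelike curve starting in
$M$ stays in $M$, for its first point outside $M$ would belong to $\pd^+M$. In a chart
$U$ as above about any $p\in\pd M$, it follows that
\begin{equation}\label{cone}
x\in\overline M,\quad y^0-x^0>2|\bar y-\bar x|
\quad\Longrightarrow\quad y\in M \qquad (x,y\in U).
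\end{equation}
Indeed, the inequality persists when $x$ is replaced by a nearby point of $M$, and the
segment from that point to $y$ is future timelike by \eqref{narrow}.

Given a future timelike curve $c$ with $c(0)=p$, take $\pd_0$ along $c'(0)$. By
\eqref{cone}, $c(s)\in M$ for small $s>0$, and hence for all $s>0$. Thus $p\in\pd^-M$,
and $\pd M$ is achronal.

For $|z|<\delta$, \eqref{cone} shows that $(2\delta,z)\in M$, and also that
$(-2\delta,z)\notin M$, because $p\notin M$. So the segment between these points meets
$\pd M$. By \eqref{cone} again, any $x,y\in\pd M\cap U$ satisfy
$|y^0-x^0|\le2|\bar y-\bar x|$. Therefore, near $p$, the set $\pd M$ is the graph of a
Lipschitz function over $\{|z|<\delta\}$.
\end{proof}

\section{Open FLRW Spacetimes and Their Extensions}\label{flrw}

\subsection{The Boundary of an Extension}

\begin{Def}
An \term{open FLRW spacetime} is $M=(0,\infty)\times\R^d$ with $\pd_t$ future directed
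and
\[
g=-dt^2+a^2(t)\,h,\qquad h=dr^2+S^2(r)\,d\Omega^2_{d-1},
\]
where $(r,\omega)$ are polar coordinates on $\R^d$, and either $S(r)=r$ (the
\term{Euclidean} case) or $S(r)=\sinh r$ (the \term{hyperbolic} case). The \term{scale
factor} $a$ is smooth and positive, with $a'>0$ and $a(t)\to0$ as $t\to0^+$.
\end{Def}

In \cite{GL} the scale factor is also required to grow at most linearly. We will not
use this.

Let $\tau=\int dt/a$, so that $g=a^2(-d\tau^2+h)$. A curve $(\tau(s),y(s))$ is future
timelike exactly when
\begin{equation}\label{speed}
|y'|_h<\tau'.
\end{equation}
If the monotone function $t$ has a limit in $(0,\infty)$ at one end of such a curve,
then $y$ has finite length near that end. Since $h$ is complete, the curve then
converges in $M$. So, in an extension, $t\to\infty$ along a timelike curve in $M$ as it
approaches a future endpoint on $\pd M$, and $t\to0$ as it approaches a past endpoint
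on $\pd M$.

\begin{thm}\label{A}
In every $C^0$-extension of an open FLRW spacetime, $\pd^+M$ is empty and $\pd^-M$ is
an achronal topological hypersurface.
\end{thm}

\begin{proof}
By Proposition \ref{past} it is enough to prove the first claim. Suppose
$\g:[0,1)\to M$ is future timelike and converges to $p\in\pd M$. Discarding an initial
piece, we may assume that $\g$ lies in the neighborhood $V$ of $p$. Since $h$ is
homogeneous, we may choose the spatial origin and the additive constant in $\tau$ so
that $\g(s)=(\tau(s),y(s))$ starts at $(0,0)$. Let $t_0$ be the value of $t$ there. The
$h$-distance from $0$ to $y(s)$ is $r(s)=|y(s)|$. By \eqref{speed} and the triangle
inequality, $u=\tau-r$ increases strictly from $u(0)=0$.

In the coordinates $(\tau,y)$, consider the chords
\[
\s_s(\lambda)=\big(\lambda\tau(s),\lambda y(s)\big),\qquad 0\le\lambda\le1 .
\]
The spatial part of $\s_s$ is radial, with constant $h$-speed $r(s)$, and
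$r(s)<\tau(s)$ for $s>0$. So the chords satisfy the hypotheses of Lemma \ref{family}.
Write $t,\tau,r,u$ for the values at $\g(s)$. Since $dt=a\,d\tau$ and $a$ is
increasing, we have $t-t_0\ge a(t_0)\tau$, and
\[
L(\s_s)^2=\Big(1-\frac{r^2}{\tau^2}\Big)(t-t_0)^2
\ \ge\ \frac{u}{\tau}\,(t-t_0)^2\ \ge\ a(t_0)\,u\,(t-t_0).
\]
As $s\to1$ we have $t\to\infty$, while $u$ is positive and increasing. Thus
$L(\s_s)\to\infty$, contradicting Lemma \ref{family}.
\end{proof}

\subsection{Extending Milne-Like Spacetimes}

\begin{Def}
Put $b=e^{\tau}$, so that $b'(t)=b/a$. A hyperbolic open FLRW spacetime is
\term{Milne-like} if $\int_0^1dt/a=\infty$ and, as $t\to0^+$, $a'$ tends to $1$ and
$b/a$ has a finite positive limit.
\end{Def}

\begin{thm}\label{B}
Every Milne-like spacetime has a $C^0$-extension.
\end{thm}

\begin{proof}
Identify $(\R^d,h)$ with the future unit hyperboloid in Minkowski space
$(\R^{d+1},\eta)$. Following \cite{GL}, put $\Phi(t,y)=b(t)y$. Since $\eta(y,y)=-1$,
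\[
\Phi^*\eta=-db^2+b^2h=(b/a)^2g .
\]
Let $\rho$ be the continuous function on $\R^{d+1}$ equal to $\sqrt{-\eta(X,X)}$ for
$X\in I^+(0)$, and to $0$ elsewhere. Since $b/a$ has a finite limit, $b$ increases from
$0$ to some $\beta\le\infty$, and $\Phi$ is a diffeomorphism onto $\{0<\rho<\beta\}$.
Since that limit is also positive, $a/b=\psi(b)$ for a continuous positive function
$\psi$ on $[0,\beta)$. The star-shaped open set $\{\rho<\beta\}$ with the metric
$\psi(\rho)^2\eta$ is the required extension.
\end{proof}

\section{Spherically Symmetric Extensions}\label{sph}

In this section $(M,g)$ is an open FLRW spacetime with $d\ge2$, so that the spheres of
symmetry have positive dimension. Put $\kappa=0$ in the Euclidean case and $\kappa=1$
in the hyperbolic case; thus $S'^2=1+\kappa S^2$. The hypotheses made in \cite{GL} in
the two cases can then be written together as
\begin{equation}\label{hyp}
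a'(0):=\lim_{t\to0^+}a'(t)\ \text{ exists in }[0,\infty],\qquad a'(0)\neq\kappa .
\end{equation}

\begin{Def}
Local coordinates $(T,R,\omega)$, $R>0$, are \term{strongly spherically symmetric} if
the metric in them is
\begin{equation}\label{strong}
-F(T,R)\,dT^2+G(T,R)\,dR^2+R^2d\Omega_{d-1}^2 .
\end{equation}
A $C^0$-extension is \term{strongly spherically symmetric} if it has such coordinates
about some point of $\pd^-M$, where on $M$ the functions $T$ and $R$ depend only on
$(t,r)$, and $\omega$ is the FLRW angular variable.
\end{Def}

This is the meaning specified after \cite[Corollary 4.2]{GL}.

\subsection{The Obstruction}

Comparing angular parts gives $R=a(t)S(r)$ on $M$. Put
\begin{equation}\label{N}
N:=g(\nabla R,\nabla R)=S'^2-a'^2S^2=1+(\kappa-a'^2)\frac{R^2}{a^2}.
\end{equation}
This is the scalar familiar from the Misner--Sharp mass \cite{MiSh}. Inverting the
diagonal metric \eqref{strong} shows that $G=1/N$, whatever $T$ may be. Under
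\eqref{hyp}, $\kappa-a'^2$ is bounded away from zero for small $t$, and so
\begin{equation}\label{Gzero}
t\to0^+,\quad R\to R_0\in(0,\infty)\qquad\Longrightarrow\qquad G\to0 .
\end{equation}

\begin{thm}\label{C}
If \eqref{hyp} holds, then $(M,g)$ has no strongly spherically symmetric
$C^0$-extension.
\end{thm}

\begin{proof}
Suppose there are such coordinates about $p\in\pd^-M$, and approach $p$ along a past
directed timelike curve in $M$. Then $t\to0^+$ and $R\to R(p)>0$. By \eqref{Gzero},
$G(p)=0$, so $g_\ext$ is degenerate at $p$, which is impossible.
\end{proof}

\noindent\textbf{Remark.} Allowing the coordinates to have an axis $R=0$ through $p$
changes nothing. By Theorem \ref{A} there are points of $\pd^-M$ off that curve and
arbitrarily close to $p$.

\subsection{The Coordinates and Their Limits}

Theorems 4.1 and 4.3 of \cite{GL} also describe the change of coordinates itself. We
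now recover these statements. By a \term{transformation} we mean a smooth map
$(t,r)\mapsto(T,R)$ of the quadrant $t,r>0$, with $R>0$, which has nonzero Jacobian on
a dense set and brings $g$ to the form \eqref{strong} there. Put
\[
w(t,r)=\int_1^t\frac{dt}{aa'}+\int_0^r\frac{S}{S'}\,dr ,
\]
and let $\Gamma$ be a smooth curve crossing each level set of $w$ once and
transversally, for example the diagonal $r=t$.

\begin{thm}\label{coords}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Prescribe $T$ smoothly on $\Gamma$, with nowhere vanishing derivative. There
is exactly one transformation with these values. Its Jacobian vanishes precisely on the
curve $a'(t)S(r)=S'(r)$, and $F$ and $G$ are smooth away from it.
\item[(ii)] Let $\g$ be a future timelike curve in a $C^0$-extension, starting on
$\pd^-M$, along which $R$ has a finite positive limit as $t\to0^+$. Then $G\to0$ along
$\g$.
\item[(iii)] If $a'(0)>\kappa$, and in particular in the Euclidean case, no curve $\g$
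as in (ii) exists.
\end{enumerate}
\end{thm}

In the Euclidean case, \cite[Theorem 4.1(b)]{GL} further asserts that $T\to\pm\infty$
along a curve as in (ii) whenever $F$ has a finite nonzero limit. This is proved there
by an asymptotic analysis of $T$. It is implied by (iii), which shows that its
hypothesis is never met.

\begin{proof}
(i) Where the Jacobian is nonzero, $g$ has the form \eqref{strong} if and only if
$R=aS$ and $\nabla T\perp\nabla R$. The gradients of $w$ and $R$ never vanish, and
$g(\nabla w,\nabla R)=-S/a+S/a=0$. Since the $(t,r)$-plane is two-dimensional, the
condition on $T$ is $dT\wedge dw=0$, and by continuity it must hold on the whole
quadrant. The level sets of $w$ are connected, because $w$ is the sum of a strictly
increasing function of $t$ and one of $r$. So the solutions are $T=f(w)$. The values on
$\Gamma$ determine $f$, and $f'\neq0$. From $g(\nabla T,\nabla T)=-1/F$ and \eqref{N} we
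obtain
\[
\frac{\pd(T,R)}{\pd(t,r)}=\frac{f'(w)N}{a'S'},\qquad
F=\frac1N\Big(\frac{aa'S'}{f'(w)}\Big)^2,\qquad G=\frac1N ,
\]
and $N=0$ exactly when $a'S=S'$.

(ii) By Theorem \ref{A} and Proposition \ref{past}, $\g$ lies in $M$ after its initial
point. Now apply \eqref{Gzero}.

(iii) Parameterize $\g$ by $t$. Since $|dr/dt|\le1/a$ and $S'\le1+\kappa S$, there is a
constant $c>0$ such that, for small $t$,
\[
\frac{d}{dt}\log R\ \ge\ \frac{a'-\kappa}{a}-\frac1R
\ \ge\ c\,\frac{d}{dt}\log a-\frac1R .
\]
Integrate from $t$ to a small fixed $t_1$, and let $t\to0^+$. Both $\log R$ and $1/R$
remain bounded, whereas $\log a(t)\to-\infty$. This is a contradiction.
\end{proof}

\noindent\textbf{Remark.} Part (iii) involves only the function $R=aS$. So when
$a'(0)>\kappa$ it also excludes a continuous metric
$A\,dx^2+2B\,dx\,dy+C\,dy^2+R^2d\Omega^2_{d-1}$ about a point of $\pd^-M$, in
coordinates $(x,y,\omega)$ with $x,y$ functions of $(t,r)$ on $M$. In this sense the
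word `strongly' can be removed from Theorem \ref{C} for these scale factors; compare
\cite[Conjecture 2]{GL}.

\section{A Further Remark on Anti-de Sitter Space}

Chords also give the remaining inextendibility theorem of Galloway and Ling
\cite[Theorem 2.12]{GL}. \term{Anti-de Sitter space} is $M=\R\times S^d_+$ with the
metric $(-dt^2+h)/\cos^2\chi$, where $h$ is now the round metric on the open hemisphere
$S^d_+$ and $\chi$ is the distance from its pole.

\begin{thm}
Anti-de Sitter space has no $C^0$-extension.
\end{thm}

\begin{proof}
By Proposition \ref{past} and the symmetry $t\mapsto-t$, it suffices to show that
$\pd^+M=\emptyset$ in every extension. Suppose $\g(s)=(t(s),y(s))$, $0\le s<1$, is
future timelike and converges to $p\in\pd M$. We may assume $\g\subset V$ and $t(0)=0$.
Let $y_s:[0,1]\to S^d_+$ be the minimizing geodesic from $y(0)$ to $y(s)$. It depends
continuously on $s$ and has length $r(s)<\pi$. As before, $u=t-r$ increases strictly
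from $0$, so Lemma \ref{family} applies to
$\s_s(\lambda)=(\lambda t(s),y_s(\lambda))$. Since $\cos\chi$ is $1$-Lipschitz,
\[
4\delta\ \ge\ L(\s_s)\ \ge\
\int_0^1\frac{\sqrt{t^2-r^2}\;d\lambda}{\cos\chi(y(s))+\pi(1-\lambda)}
\ \ge\ \frac{u}{\pi}\log\Big(1+\frac{\pi}{\cos\chi(y(s))}\Big).
\]
Each of the last two factors has a positive lower bound as $s\to1$, so each is bounded
above. Hence $t\le u+\pi$ and $1/\cos\chi$ are bounded along $\g$. Thus $\g$ stays in a
compact subset of $M$, contradicting $p\notin M$.
\end{proof}

\end{document}
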